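\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Tangent-filling curves over finite fields can have small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane curve over $\F_q$ is \emph{tangent-filling} if the tangent lines at its smooth $\F_q$-points cover $\bP^2(\F_q)$. Asgarli and Ghioca asked for the least degree $\tau(q)$ of an irreducible tangent-filling curve, and suggested that it may be close to $\sqrt q$. We show that $\tau(q)=q^{1/4+o(1)}$ when $q$ is the square of a prime. When $q=p^r$ with $r\geq 6$, we find the exact value: $\tau(q)=p$, except that $\tau(q)=4$ for $p=3$. We also prove that $\tau(q)\leq 2\lceil\sqrt q\rceil+3$ for every $q$. The main construction maps a curve with many rational points to the plane by random forms of logarithmic degree. The lower bounds come from the structure of small blocking sets.
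\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Throughout the paper, $p$ is a prime and $q=p^r$. A plane curve $C\subset\bP^2$ defined over $\F_q$ is \emph{tangent-filling} if each point of $\bP^2(\F_q)$ lies on the tangent line to $C$ at some smooth $\F_q$-point. Equivalently, these tangent lines form a \emph{blocking set} in the dual plane, that is, a set of points which meets every $\F_q$-line.

This notion is due to Asgarli and Ghioca \cite{AG23}, who asked for the minimum degree of an irreducible tangent-filling curve over $\F_q$ \cite[Question 1.5]{AG23}. We denote this minimum by $\tau(q)$. They found examples of degree $q-1$ when $p>3$ and $q\geq 11$, and of degree $\sqrt q+1$ when $q$ is a square. A count of parameters led them to suggest that $\tau(q)$ may be near $\sqrt q$ in general.

Our first result shows that much smaller degrees occur over fields of square order. Recall that a curve is \emph{strange} if all its tangent lines pass through one point.

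\begin{thm}\label{thm:square}
There is an absolute constant $c$ such that for every square $q$, there exists a geometrically irreducible tangent-filling curve over $\F_q$ which is not strange and has degree at most $c\,q^{1/4}(\log q)^{3/2}$. If $q=p^2$, then
$$
\frac{q^{1/4}}{\sqrt 2}\leq \tau(q)\leq c\,q^{1/4}(\log q)^{3/2}.
$$
\end{thm}

When $q$ is a high power of $p$, the question has an exact answer.

\begin{thm}\label{thm:exact}
Let $q=p^r$ with $r\geq 6$. Then $\tau(q)=p$ if $p\neq 3$, and $\tau(q)=4$ if $p=3$.
\end{thm}

Both theorems need a lower bound for curves of degree $d<p$. It was shown in \cite[Theorems 1.1 and 1.2]{AG23} that such a curve can be tangent-filling only if $q=O(d^8)$, and only if $q=O(d^4)$ when $q$ is prime. The same paper leaves open whether $q=O(d^4)$ holds in general. We prove this for all $r$ other than $4$ and $5$. For these two values we deduce it from the Linearity Conjecture for small blocking sets, which is recalled in Section~\ref{subsect:blocking}.

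\begin{thm}\label{thm:lower}
Let $q=p^r$. If $r\in\{4,5\}$, assume that the Linearity Conjecture holds in $\bP^2(\F_q)$. If an irreducible curve over $\F_q$ of degree $d<p$ is tangent-filling, then $q<4(d-1)^4$.
\end{thm}

Taking $q=p^2$ in Theorem~\ref{thm:square}, we see that the exponent $4$ is best possible.

Finally, the upper bound predicted by the count of parameters in \cite{AG23} is valid over every finite field.

\begin{thm}\label{thm:all-q}
For every prime power $q$, we have $\tau(q)\leq 2\lceil\sqrt q\rceil+3$.
\end{thm}

The table below summarizes what we prove for $p\neq 3$. We do not determine the order of magnitude of $\tau(q)$ when $r=1$ or $r=3$, and the starred entries assume the Linearity Conjecture.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $r=1$ & $r=2$ & $r=3$ & $r=4$ & $r=5$ & $r\geq 6$\\
\hline
lower bound & $p^{1/4}/\sqrt2$ & $p^{1/2}/\sqrt2$ & $p^{3/4}/\sqrt2$ & $(p/\sqrt2)^{\ast}$ & $p^{\ast}$ & $p$\\
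\hline
upper bound & $2\lceil\sqrt p\rceil+3$ & $p^{1/2+o(1)}$ & $p$ & $p$ & $p$ & $p$\\
\hline
\end{tabular}
\end{center}

\subsection*{Related work} Similar extremal questions have been studied for other ways in which a curve can fill the plane. Homma and Kim \cite{HK13}, following Tallini, showed that the least degree of a smooth curve containing all of $\bP^2(\F_q)$ is $q+2$. Asgarli, Ghioca, and Yip \cite{AGY23,AGY24} investigated curves whose rational points form a blocking set. From \cite{AGY24} and from Poonen \cite{Poo04} we borrow the fact that a random form takes independent values at a small number of points. Our curves with many points are unramified abelian covers in which many points split, a classical method described by Serre \cite{Ser20}. The auxiliary curves in Section~\ref{sect:lower} are used in the manner of St\"ohr and Voloch \cite{SV86}.

\subsection*{Outline of the paper} Section~\ref{sect:prelim} collects facts about blocking sets, interpolation, and limited independence. In Section~\ref{sect:explicit}, we write down explicit curves which prove Theorem~\ref{thm:all-q} and the upper bound in Theorem~\ref{thm:exact}. Section~\ref{sect:square} contains the random construction. In Section~\ref{sect:lower}, we prove Theorem~\ref{thm:lower} and complete the proofs of Theorems~\ref{thm:square} and~\ref{thm:exact}.

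\section{Preliminaries}\label{sect:prelim}

\subsection{Small blocking sets}\label{subsect:blocking}

A curve which is irreducible over $\F_q$ and has a smooth $\F_q$-point is geometrically irreducible. In particular, this applies to an irreducible tangent-filling curve $C$. Its degree $d$ is at least $2$, and the Hasse--Weil bound for its normalization gives
\begin{equation}\label{eq:weil}
\#\{\text{smooth $\F_q$-points of } C\}\leq q+1+(d-1)(d-2)\sqrt q.
\end{equation}
Thus, for small $d$, the tangent lines form a blocking set with not many more than $q$ elements.

Let $B\subseteq\bP^2(\F_q)$ be a blocking set, and write $|B|=q+1+\kappa$, so that $\kappa\geq 0$. For an $\F_q$-line $\ell$, put $n_\ell=|B\cap\ell|$, and call $\ell$ a \emph{secant} if $n_\ell\geq 2$. Counting incidences, we obtain
\begin{equation}\label{eq:incidences}
\sum_\ell (n_\ell-1)=|B|(q+1)-(q^2+q+1)<(\kappa+1)(q+1).
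\end{equation}
The next lemma is a variant of \cite[Lemma 4.1]{AGY23}.

\begin{lem}\label{lem:count}
If $n_\ell\leq\delta$ for every line $\ell$, then $q<(\delta-2)\kappa+\delta$. In particular, if $\delta=6$ and $\kappa\leq 2\sqrt q$, then $q<81$.
\end{lem}

\begin{proof}
We have $\sum_\ell n_\ell(n_\ell-1)=|B|(|B|-1)\geq (q+1)(q+2\kappa)$. By \eqref{eq:incidences}, the left-hand side is less than $\delta(\kappa+1)(q+1)$. This proves the first claim. The second follows from $q<8\sqrt q+6$.
\end{proof}

A blocking set $B$ is \emph{small} if $|B|<3(q+1)/2$, and \emph{minimal} if no proper subset is blocking. It is \emph{linear} if there is an $\F_p$-subspace $U\subseteq\F_q^3$ such that $B=\{[u]: u\in U\setminus\{0\}\}$. The \emph{Linearity Conjecture} of Sziklai \cite{Szi08} asserts that all small minimal blocking sets are linear. The general case is the subject of the recent preprint \cite{Szi26}. We rely only on the following published results.

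\begin{thm}\label{thm:known}
Let $B$ be a small minimal blocking set in $\bP^2(\F_q)$ with $|B|=q+1+\kappa$.
\begin{enumerate}
\item (Sz\H{o}nyi \cite{Szo97}) Every line meets $B$ in $1 \pmod p$ points.
\item (Blokhuis; see \cite[Lemma 6]{SVV13}) Let $P\in B$, and let $e$ be the largest integer such that every line through $P$ meets $B$ in $1\pmod{p^e}$ points. Then $P$ lies on at least $(q-\kappa)/p^e+1$ secants.
\item (Polverino \cite{Pol00}; see also \cite{PS02}) If $q=p^3$ with $p\geq 7$, then $B$ is linear.
\end{enumerate}
\end{thm}

\subsection{Interpolation and limited independence}

Let $S_k$ be the space of forms of degree $k$ on $\bP^n$ over $\F_q$. The following lemma is essentially contained in \cite[Section 2]{Poo04}. We prove it using products of linear forms, as in \cite[Proposition 3.1]{AGY24}.

\begin{lem}\label{lem:interpolation}
Let $Y\subset\bP^n$ be a smooth curve over $\F_q$, and let $Z$ be an effective divisor on $Y$. The restriction map $S_k\to H^0(Z,\mathcal{O}_Z(k))$ has rank at least $\min\{\deg Z,\,k+1\}$. In particular, it is surjective if $\deg Z\leq k+1$.
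\end{lem}

\begin{proof}
The rank does not change when we pass to $\overline{\F}_q$. Let $s=\min\{\deg Z,k+1\}$, and choose points $P_1,\ldots,P_s$, possibly repeated, with $P_1+\cdots+P_s\leq Z$. For $1\leq i\leq s$, let $h_i$ be a linear form which has a simple zero on $Y$ at $P_i$ and vanishes at no other point of $Z$. Let $h_0$ be a linear form which vanishes at no point of $Z$. For $0\leq i<s$, the form $h_0^{k-i}h_1\cdots h_i$ vanishes on the divisor $P_1+\cdots+P_i$ but not on $P_1+\cdots+P_{i+1}$. The restrictions of these $s$ forms to $Z$ are therefore linearly independent.
\end{proof}

We will combine Lemma~\ref{lem:interpolation} with a tail bound of Bellare and Rompel.

\begin{lem}[{\cite[Lemma 2.3]{BR94}}]\label{lem:tail}
Let $t\geq 4$ be even, and let $X$ be a sum of $t$-wise independent random variables with values in $[0,1]$. If $\mu=\mathbb{E}(X)$ and $A>0$, then
$$
\Pr(|X-\mu|\geq A)\leq 8\left(\frac{t\mu+t^2}{A^2}\right)^{t/2}.
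$$
\end{lem}

\section{Explicit tangent-filling curves}\label{sect:explicit}

The $q+1$ lines through an $\F_q$-point cover the plane. In this section, we give two ways to make all of them tangent to one irreducible curve. The first places the points of tangency on a grid.

\begin{proof}[Proof of Theorem~\ref{thm:all-q}]
Let $k=\lceil\sqrt q\rceil$, let $g$ generate $\F_q^{\ast}$, and put
$$
S=\{0\}\cup\{g^{-i}:0\leq i<k\},\qquad T=\{0\}\cup\{g^{kj}:0\leq j<k\}.
$$
Every $\F_q$-line through the origin contains a point of $S\times T$ other than the origin. The sizes $s=|S|$ and $t=|T|$ satisfy $t\leq s\leq k+1$. Let $u(x)=\prod_{a\in S}(x-a)$ and $v(y)=\prod_{b\in T}(y-b)$, and let $C$ be the projective closure of the curve defined by
$$
f(x,y)=y^{2s-2t+1}v(y)^2+u(x)^2+y\,u(x)v'(y)-x\,u'(x)v(y).
$$
Then $C$ has degree $2s+1\leq 2k+3$.

At a point $(a,b)\in S\times T$, the polynomial $f$ vanishes and has gradient $u'(a)v'(b)\cdot(b,-a)$. If $(a,b)\neq(0,0)$, this is a smooth point with tangent line $bx-ay=0$. Hence $C$ is tangent-filling.

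The part of $f$ of top degree is $y^{2s+1}$, so $C$ meets the line at infinity only at $[1:0:0]$. This point is smooth because the coefficient of $x^{2s}$ in $f$ is $1$. Every geometric component of $C$ passes through it, so $C$ is geometrically irreducible.
\end{proof}

The second way uses strange curves. For $p=2$ it recovers the conics in \cite[Remark 2.2]{AG23}.

\begin{prop}\label{prop:strange}
For every $q$, we have $\tau(q)\leq p$ if $p\neq 3$, and $\tau(q)\leq 4$ if $p=3$.
\end{prop}

\begin{proof}
Suppose first that $p\neq 3$. Choose $h\in\F_q[x]$ of degree $p-2$ with no root in $\F_q$, which is possible as $p-2\neq 1$. Let $g$ be a polynomial of degree $p-1$ with $g'=h$. Put
$$
G=y^pg(x/y),\qquad H=y^{p-2}h(x/y),\qquad F=G(x,y)-z^p.
$$
As $G$ is not a $p$-th power, $F$ is geometrically irreducible. We have $G_x=yH$, and then Euler's identity gives $G_y=-xH$. Thus $\nabla F=H\cdot(y,-x,0)$. For each $[a:b]\in\bP^1(\F_q)$, we have $H(a,b)\neq 0$, so the $\F_q$-point $[a:b:G(a,b)^{1/p}]$ is smooth with tangent line $bx-ay=0$. These are all the $\F_q$-lines through $[0:0:1]$.

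For $p=3$, choose $\alpha\in\F_q$ such that $x^3-x+\alpha$ has no root in $\F_q$, and let
$$
F=x^4+x^2y^2+\alpha xy^3-yz^3.
$$
This form is geometrically irreducible because $y\nmid F$ and $x^4+x^2+\alpha x$ is not a cube. For each $a\in\F_q$, the curve has an $\F_q$-point $[a:1:z]$. There $F_x=a^3-a+\alpha\neq 0$ and $F_z=0$, so the tangent line is $x=ay$. The remaining line $y=0$ is tangent at the smooth point $[0:0:1]$.
\end{proof}

\section{Tangent-filling curves over fields of square order}\label{sect:square}

A curve of degree $d$ which is not strange has at most $d(d-1)$ tangent lines through a given point. To get well below degree $\sqrt q$ with such a curve, we must therefore cover the plane by lines which are not concurrent. We will use about $q\log q$ lines which behave like random ones.

\subsection{Random plane models}

\begin{prop}\label{prop:random}
Let $q$ be sufficiently large, and put $L=\lceil\log q\rceil$. Let $Y\subset\bP^n$ be a smooth, projective, geometrically irreducible curve over $\F_q$ of degree $e\leq\sqrt q$ with
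$$
1000\,qL\leq \#Y(\F_q)\leq q^{8/7}.
$$
Then $Y$ is birational over $\F_q$ to a tangent-filling plane curve of degree $4Le$ which is not strange.
\end{prop}

\begin{proof}
Put $N=\#Y(\F_q)$ and $k=4L$. Let $\Phi=(f_0,f_1,f_2)$ be a uniformly random element of $S_k^3$. For each $P\in Y(\F_q)$, fix a local parameter $t_P$ and a local trivialization of $\mathcal{O}(k)$, and expand
$$
\Phi=a_P+b_Pt_P+O(t_P^2),\qquad a_P,b_P\in\F_q^3.
$$
By Lemma~\ref{lem:interpolation}, the pairs $(a_P,b_P)$ are uniformly distributed and $2L$-wise independent.

Call $P$ \emph{immersed} if $a_P$ and $b_P$ are linearly independent. In this case, let $\ell_P\subset\bP^2$ be the line which they span. For a fixed $T\in\bP^2(\F_q)$, the probability that $P$ is immersed and $T\in\ell_P$ is
$$
\rho=(1-q^{-3})(1-q^{-2})\cdot\frac{q+1}{q^2+q+1}=\frac{(1-q^{-2})^2}{q},
$$
so that $1/(2q)\leq\rho\leq 1/q$. If $a_P\neq 0$, call a closed point $R\neq P$ of $Y$ a \emph{partner} of $P$ if $\Phi(R)$ is a scalar multiple of $a_P$, possibly zero. We show that each of the following four statements holds with probability $1-o(1)$.

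\smallskip
\noindent\textbf{(i)} \emph{For every $T\in\bP^2(\F_q)$, the number $X_T$ of immersed points $P$ with $T\in\ell_P$ satisfies $3\leq X_T\leq q$.}

The mean $\mu=N\rho$ of $X_T$ lies between $500L$ and $q^{1/7}$. Lemma~\ref{lem:tail} with $t=2L$ gives
$$
\Pr\left(|X_T-\mu|\geq\frac{\mu}{2}\right)\leq 8\left(\frac{16L}{\mu}\right)^{L}\leq 8\exp(-3L)\leq 8q^{-3}.
$$
Now take the union bound over the $q^2+q+1$ points $T$.

\smallskip
\noindent\textbf{(ii)} \emph{All the vectors $a_P$ are nonzero, and no three of them are proportional.}

This fails with probability at most $Nq^{-3}+N^3q^{-4}=o(1)$.

\smallskip
\noindent\textbf{(iii)} \emph{No point of $Y(\F_q)$ has a partner of degree at least $2$.}

Fix $P$ and condition on $a_P\neq 0$. After a linear change of coordinates in $\bP^2$, we have $a_P=(1,0,0)$. Then $f_1$ and $f_2$ are independent and uniform among the forms vanishing at $P$, and the partners of $P$ are their other common zeros on $Y$.

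Since $Y$ maps to $\bP^1$ with degree at most $e$, it has at most $2eq^j$ closed points of degree $j$. For $j\leq k$, each of them is a partner with probability $q^{-2j}$ by Lemma~\ref{lem:interpolation}. The degrees $2\leq j\leq k$ thus contribute at most $4eq^{-2}$.

For the larger degrees, note that $f_1$ vanishes identically on $Y$ with probability at most $q^{-k}$, by Lemma~\ref{lem:interpolation} applied to the divisor $(k+1)P$. Otherwise $f_1$ has at most $e$ zeros of degree greater than $k$. By the same lemma, a uniform element of $S_k$ vanishes at such a point with probability at most $q^{-k-1}$, so $f_2$ does with probability at most $q^{-k}$. Summing over $P$, we see that (iii) fails with probability $O(Neq^{-2})=o(1)$.

\smallskip
\noindent\textbf{(iv)} \emph{There do not exist three distinct immersed points $P_1,P_2,P_3$, each having a partner, such that the lines $\ell_{P_i}$ have a common point.}

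We may discard the outcomes in which (ii) or (iii) fails. Then all partners are rational and each point has at most one, which leaves two cases.

In the first case, the $P_i$ and their partners are six distinct points. For six given points, the lines $\ell_{P_i}$ exist and have a common point with probability at most $(q^2+q+1)\rho^3\leq 2/q$. Given this, each of the three partnerships holds independently with probability $q^{-2}$. The total contribution is at most $2N^6q^{-7}=o(1)$.

In the second case, after relabeling, $P_1$ and $P_2$ are partners and $P_3$ has a fourth point as its partner. The three lines have a common point only if $b_{P_2}$ lies in the span of $a_{P_1}$ and $b_{P_1}$, or if $\ell_{P_3}$ passes through $[a_{P_1}]$. Each alternative has probability at most $1/q$, and the two partnerships contribute a further factor $q^{-4}$. The total contribution is at most $2N^4q^{-5}=o(1)$.

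\smallskip
Now fix $\Phi$ satisfying (i)--(iv). Call $P$ \emph{good} if it is immersed and has no partner. By (i) and (iv), the lines $\ell_P$ with $P$ good cover $\bP^2(\F_q)$. In particular, good points exist, so $\Phi$ vanishes nowhere on $Y$ and defines a finite morphism $\phi\colon Y\to\bP^2$. Let $C$ be its image.

If $P$ is good, then the scheme-theoretic fiber of $\phi$ over $\phi(P)$ is the reduced point $P$. By Nakayama's lemma, $\mathcal{O}_{C,\phi(P)}=\mathcal{O}_{Y,P}$. Therefore $\phi(P)$ is a smooth $\F_q$-point of $C$ with tangent line $\ell_P$, and $\phi$ is birational onto $C$. It follows that $C$ is tangent-filling and has degree $ke$. Finally, if $C$ were strange, then the lines $\ell_P$ with $P$ good would be the $q+1$ lines through an $\F_q$-point, contrary to (i).
\end{proof}

\subsection{Curves of small degree with many points}

By the Hasse--Weil bound, the curve $Y$ in Proposition~\ref{prop:random} must have degree $\gg q^{1/4}(\log q)^{1/2}$. This degree is attained whenever $q$ is a square.

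\begin{prop}\label{prop:many-points}
Let $q=Q^2$ be sufficiently large, and put $L=\lceil\log q\rceil$. There is a smooth, projective, geometrically irreducible curve $Y\subset\bP^8$ over $\F_q$ of degree $O(\sqrt{QL})$ with
$$
1000\,qL\leq\#Y(\F_q)=O(qL).
$$
\end{prop}

\begin{proof}
Put $M=\sqrt{2000\,QL}$, and let $w$ be the power of $2$ with $Q/(2M)<w\leq Q/M$. Note that $w\geq 2$. The interval $[Q/w,(Q+2\sqrt Q)/w]$ has length at least $4$, so it contains two consecutive odd integers. For at least one of them, say $m$, the integer $t=wm-Q-1$ is prime to $p$. Indeed, the two values of $t$ differ by $2w$, and both are odd when $p=2$. We have $M\leq m\leq 4M$ and $|t|\leq 2\sqrt Q$.

Every integer prime to $p$ of absolute value at most $2\sqrt Q$ is the trace of an elliptic curve over $\F_Q$ \cite[Theorem 4.1]{Wat69}. Let $E$ have trace $t$, and let $\pi$ be its Frobenius endomorphism. The kernel of $\pi+1$ is a subgroup of $E(\F_q)$ of order $Q+1+t=wm$. Let $\Gamma$ be its subgroup of order $m$. Since $\pi$ acts on $\Gamma$ as $-1$, the separable isogeny $\psi\colon E\to E'=E/\Gamma$ is defined over $\F_Q$. Since $m$ is odd, $\Gamma\cap E(\F_Q)=0$. Isogenous curves have the same number of points, so $\psi$ maps $E(\F_Q)$ onto $E'(\F_Q)$. Consequently, the fiber of the \'etale map
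$$
\Psi=\psi\times\psi\colon E\times E\longrightarrow E'\times E'
$$
over any $\F_Q$-point consists of $m^2$ points defined over $\F_q$.

Embed $E$ and $E'$ as plane cubics. The Segre map embeds both $E\times E$ and $E'\times E'$ in $\bP^8$ as surfaces of degree $18$. By Ballico's theorem \cite{Bal03}, a smooth surface of degree $18$ over $\F_Q$ has a smooth hyperplane section over $\F_Q$ once $Q\geq 18\cdot 17^2$. Let $D$ be such a section of $E'\times E'$, and put $Y=\Psi^{-1}(D)$. Both $D$ and $Y$ are smooth ample divisors on smooth projective surfaces, so they are geometrically irreducible \cite[Corollary III.7.9]{Har77}.

By adjunction, $D$ has genus $10$, and hence $Y$ has genus $9m^2+1$. The Hasse--Weil bound gives $\#D(\F_Q)\geq Q/2$, and then
$$
1000\,qL\leq\frac{m^2Q}{2}\leq\#Y(\F_q)\leq q+1+2(9m^2+1)Q=O(qL).
$$
Finally, let $F_1$ and $F_2$ be fibers of the two projections of $E\times E$. Up to numerical equivalence, the hyperplane class is $3(F_1+F_2)$ and $Y$ is $3m(F_1+F_2)$. Thus $Y$ has degree $18m$.
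\end{proof}

\section{Lower bounds on the degree}\label{sect:lower}

The idea of this section is that a linear blocking set satisfies a special equation of small degree, while few tangent lines to a curve of degree less than $p$ can satisfy such an equation.

\subsection{Twisted multilinear forms}

For a vector $u=(u_0,u_1,u_2)$, write $u^{(i)}=(u_0^{p^i},u_1^{p^i},u_2^{p^i})$. By a \emph{twisted form} we mean a polynomial
$$
\Theta(u)=M\big(u^{(i_1)},\ldots,u^{(i_s)}\big),
$$
where $s\geq 1$, $0\leq i_1<\cdots<i_s$, and $M$ is a nonzero multilinear form on $(\F_q^3)^s$. It is homogeneous of degree $p^{i_1}+\cdots+p^{i_s}$. Nonzero linear forms are the simplest examples. We evaluate twisted forms on lines by using their coordinates in the dual plane.

\begin{lem}\label{lem:few-tangents}
Let $C=\{F=0\}$ be geometrically irreducible of degree $d$ with $2\leq d<p$, and let $\Theta$ be a twisted form. Then $\Theta$ vanishes on at most $d(d-1)\deg\Theta$ of the lines tangent to $C$ at smooth points.
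\end{lem}

\begin{proof}
By B\'ezout's theorem, it suffices to show that $\Theta(\nabla F)$ does not vanish identically on $C$. Let $K=\overline{\F}_q(x,y)$ be the function field of $C$. We may assume that $x\notin K^p$, and we write $y'=dy/dx$. On $C$, the gradient $\nabla F$ is proportional to
$$
w=(w_0,w_1,w_2)=(y',\,-1,\,y-xy').
$$

First, $y''\neq 0$. Otherwise all higher derivatives of $y$ would vanish as well, and so would the Taylor coefficients of $y$ of orders $2,\ldots,p-1$ at a general point. The tangent line there would meet $C$ with multiplicity at least $p>d$, which is impossible.

Next, $w_0,w_1,w_2$ are linearly independent over $K^p$. Indeed, suppose that $ay'-b+c(y-xy')=0$ with $a,b,c\in K^p$. Differentiating gives $(a-cx)y''=0$. Since $x\notin K^p$, we get $a=c=0$, and then $b=0$.

We now prove $\Theta(w)\neq 0$ by induction on $s$. Expanding $M$ in its first argument, we have
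$$
\Theta(w)=\sum_{k=0}^{2}w_k^{p^{i_1}}\,M_k\big(w^{(i_2)},\ldots,w^{(i_s)}\big),
$$
where the $M_k$ are multilinear forms (constants if $s=1$), not all zero. The three values $M_k(w^{(i_2)},\ldots,w^{(i_s)})$ lie in $K^{p^{i_1+1}}$, and by induction they are not all zero. The elements $w_k^{p^{i_1}}$ are linearly independent over $K^{p^{i_1+1}}$, so $\Theta(w)\neq 0$.
\end{proof}

The determinant in the next proof is of the kind known in multiple view geometry as a Grassmann tensor \cite{HS09}. We will also use the deficiency form of Rado's theorem \cite[Section 11.2]{Oxl11}: given subspaces $W_1,\ldots,W_n$ of a vector space, the largest dimension spanned by a choice of vectors $w_i\in W_i$ equals
$$
\min_{J\subseteq\{1,\ldots,n\}}\Big(\dim\sum_{i\in J}W_i+n-|J|\Big).
$$

\begin{lem}\label{lem:equation}
Let $U\subset\F_q^3$ be an $\F_p$-subspace of dimension $r+1$, and let $j=\lfloor r/2\rfloor$. There is a twisted form of degree at most $1+p+\cdots+p^j$ which vanishes on $U$.
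\end{lem}

\begin{proof}
We may assume that no nonzero linear form over $\F_q$ vanishes on $U$. The $\F_q$-vector space $V=\operatorname{Hom}_{\F_p}(U,\F_q)$ has dimension $r+1$. For $\lambda\in\F_q^3$ and $0\leq i\leq j$, let $[\lambda]_i\in V$ be the map $u\mapsto\lambda\cdot u^{(i)}$. For fixed $i$, these maps form a $3$-dimensional subspace $V_i$.

Since $r+1\leq 2(j+1)$, there is a nonempty set $I\subseteq\{0,\ldots,j\}$ with $\dim\sum_{i\in I}V_i\leq 2|I|$. Take $I$ minimal, and put $W=\sum_{i\in I}V_i$. For every proper subset $J$ of $I$, minimality gives
$$
\dim\sum_{i\in J}V_i+2|I\setminus J|\geq 2|I|\geq\dim W.
$$
Apply Rado's theorem to the spaces $V_i$ with $i\in I$, each listed twice. We find that $W$ has a basis consisting of $c_i\leq 2$ vectors from each $V_i$.

For each $i$ with $c_i>0$, we define a linear map $\omega_i\colon\F_q^3\to\bigwedge^{c_i}V_i$ using the cross product. If $c_i=2$, let $\omega_i$ be the isomorphism determined by $\omega_i(\lambda\times\mu)=[\lambda]_i\wedge[\mu]_i$. If $c_i=1$, let $\omega_i(y)=[y\times a_i]_i$, where $a_i$ is chosen so that the basis vector taken from $V_i$ lies in the image. Then
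$$
M\big((y_i)_i\big)=\bigwedge_{i:\,c_i>0}\omega_i(y_i)\ \in\ \textstyle\bigwedge^{\dim W}W\cong\F_q
$$
is multilinear. It is nonzero because one of its values is the wedge product of the basis.

Now let $u\in U$ be nonzero, and take $y_i=u^{(i)}$. In both cases, $\omega_i(y_i)$ is a wedge product of vectors $[\lambda]_i$ with $\lambda\cdot y_i=0$. All these vectors lie in the proper subspace $\{f\in W:f(u)=0\}$ of $W$. Hence $M((u^{(i)})_i)=0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $C$ is irreducible and tangent-filling of degree $d$, with $2\leq d<p$ and $q\geq 4(d-1)^4$. The tangent lines at smooth $\F_q$-points contain a minimal blocking set $B$ of the dual plane. Write $|B|=q+1+\kappa$. By \eqref{eq:weil},
\begin{equation}\label{eq:kappa}
\kappa+1\leq(d-1)(d-2)\sqrt q+1\leq(d-1)^2\sqrt q\leq q/2,
\end{equation}
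so $B$ is small. By Lemma~\ref{lem:few-tangents} for linear forms, every line meets $B$ in at most $d(d-1)$ points. By Theorem~\ref{thm:known}(1), every secant has at least $p+1$ points. Therefore
$$
p<d(d-1)\leq 2(d-1)^2\leq\sqrt q,
$$
which shows that $r\geq 3$. It also shows that $d\geq 3$, and so $p\geq 5$.

Next we prove that $r\leq 5$. Each point of $B$ lies on a secant, and secants have at most $d(d-1)<p^2$ points. Thus Theorem~\ref{thm:known}(2) applies with $e=1$, and each point of $B$ lies on at least $(q+1-\kappa)/p$ secants. Using \eqref{eq:incidences}, we obtain
$$
(\kappa+1)(q+1)>\sum_\ell(n_\ell-1)\geq\frac{p}{p+1}\sum_{\ell\text{ secant}}n_\ell\geq\frac{(q+1)(q+1-\kappa)}{p+1}.
$$
Hence $(\kappa+1)(p+2)>q$. Together with \eqref{eq:kappa} and $d\leq p-1$, this gives $\sqrt q<(p+2)(p-2)^2<p^3$, as claimed.

If $q=5^3$, then $q\geq 4(d-1)^4$ forces $d=3$, which contradicts Lemma~\ref{lem:count}. In all the remaining cases $B$ is linear, by Theorem~\ref{thm:known}(3) when $r=3$ and by hypothesis when $r\in\{4,5\}$. Let $U$ be an $\F_p$-subspace which defines $B$. Since $|B|>q$, we have $\dim U\geq r+1$. Every subspace of dimension $r+1$ already defines a blocking set, so by minimality we may assume that $\dim U=r+1$.

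Let $j=\lfloor r/2\rfloor$, and note that $j+2\leq r$. Lemmas~\ref{lem:few-tangents} and~\ref{lem:equation} give
$$
q<|B|\leq d(d-1)(1+p+\cdots+p^j)<p(p-1)\cdot\frac{p^{j+1}}{p-1}=p^{j+2}\leq q,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
For large square $q$, apply Proposition~\ref{prop:random} to the curve given by Proposition~\ref{prop:many-points}. For the finitely many other squares, we enlarge $c$ and use the Hermitian curve, which is tangent-filling \cite[Example 3.1]{AG23} and not strange.

For the lower bound, let $q=p^2$ and $d=\tau(q)$. Either $d\geq p=\sqrt q$, or Theorem~\ref{thm:lower} applies and gives $d>q^{1/4}/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bound is Proposition~\ref{prop:strange}. If $d<p$, then $4(d-1)^4\leq 4(p-2)^4\leq p^5\leq q$, so Theorem~\ref{thm:lower} shows that $\tau(q)\geq p$. It remains to exclude an irreducible tangent-filling cubic $C=\{F=0\}$ when $p=3$.

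Suppose first that for every $T\in\bP^2(\F_q)$, the quadratic form $T\cdot\nabla F$ is nonzero. By B\'ezout's theorem, each $T$ lies on at most $6$ tangent lines. Then \eqref{eq:weil} and Lemma~\ref{lem:count} give $q<81$, which is false.

Otherwise, we may choose coordinates over $\F_q$ such that $F_z=0$. Then $F=G(x,y)+\alpha z^3$, and Euler's identity shows that $\nabla F=H(x,y)\cdot(y,-x,0)$ for a linear form $H$ over $\F_q$. Let $[a:b]\in\bP^1(\F_q)$ be a zero of $H$. Every tangent line at a smooth point passes through $[0:0:1]$, and none of them is the line $bx-ay=0$. So the point $[a:b:0]$ lies on none of them, a contradiction.
\end{proof}

The last proof works without change for $r=5$ whenever Theorem~\ref{thm:lower} is available. The other lower bounds in the table follow from Theorem~\ref{thm:lower} in the form $\tau(q)\geq\min\{p,\,q^{1/4}/\sqrt2\}$.

Proposition~\ref{prop:random} does not require $q$ to be a square. The gaps at $r=1$ and $r=3$ would therefore be closed by a positive answer to the following question.

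\begin{question}
Let $q=p$ or $q=p^3$. Is there a smooth, projective, geometrically irreducible curve over $\F_q$ of degree $q^{1/4+o(1)}$ whose number of $\F_q$-points lies between $1000\,q\lceil\log q\rceil$ and $q^{8/7}$?
\end{question}

\begin{thebibliography}{AGY24}

\bibitem[AG23]{AG23} S.~Asgarli and D.~Ghioca, \emph{Tangent-filling plane curves over finite fields}, arXiv:2302.13420.

\bibitem[AGY23]{AGY23} S.~Asgarli, D.~Ghioca, and C.~H.~Yip, \emph{Plane curves giving rise to blocking sets over finite fields}, Des. Codes Cryptogr. \textbf{91} (2023).

\bibitem[AGY24]{AGY24} S.~Asgarli, D.~Ghioca, and C.~H.~Yip, \emph{Most plane curves over finite fields are not blocking}, J. Combin. Theory Ser. A \textbf{204} (2024).

\bibitem[Bal03]{Bal03} E.~Ballico, \emph{An effective Bertini theorem over finite fields}, Adv. Geom. \textbf{3} (2003), 361--363.

\bibitem[BR94]{BR94} M.~Bellare and J.~Rompel, \emph{Randomness-efficient oblivious sampling}, Proc. 35th IEEE Symposium on Foundations of Computer Science, 1994, 276--287.

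\bibitem[Har77]{Har77} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[HK13]{HK13} M.~Homma and S.~J.~Kim, \emph{Nonsingular plane filling curves of minimum degree over a finite field and their automorphism groups: supplements to a work of Tallini}, Linear Algebra Appl. \textbf{438} (2013), 969--985.

\bibitem[HS09]{HS09} R.~Hartley and F.~Schaffalitzky, \emph{Reconstruction from projections using Grassmann tensors}, Int. J. Comput. Vis. \textbf{83} (2009), 274--293.

\bibitem[Oxl11]{Oxl11} J.~Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem[Pol00]{Pol00} O.~Polverino, \emph{Small blocking sets in $PG(2,p^3)$}, Des. Codes Cryptogr. \textbf{20} (2000), 319--324.

\bibitem[Poo04]{Poo04} B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2) \textbf{160} (2004), 1099--1127.

\bibitem[PS02]{PS02} O.~Polverino and L.~Storme, \emph{Small minimal blocking sets in $PG(2,q^3)$}, European J. Combin. \textbf{23} (2002), 83--92.

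\bibitem[Ser20]{Ser20} J.-P.~Serre, \emph{Rational points on curves over finite fields}, Documents Math\'ematiques 18, Soc. Math. France, 2020.

\bibitem[SV86]{SV86} K.-O.~St\"ohr and J.~F.~Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\bibitem[SVV13]{SVV13} P.~Sziklai and G.~Van de Voorde, \emph{A small minimal blocking set in $PG(n,p^t)$, spanning a $(t-1)$-space, is linear}, Des. Codes Cryptogr. \textbf{68} (2013), 25--32. Numbering as in arXiv:1210.1003.

\bibitem[Szi08]{Szi08} P.~Sziklai, \emph{On small blocking sets and their linearity}, J. Combin. Theory Ser. A \textbf{115} (2008), 1167--1182.

\bibitem[Szi26]{Szi26} P.~Sziklai, \emph{The linearity conjecture}, arXiv:2610.30503.

\bibitem[Sz\H{o}97]{Szo97} T.~Sz\H{o}nyi, \emph{Blocking sets in Desarguesian affine and projective planes}, Finite Fields Appl. \textbf{3} (1997), 187--202.

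\bibitem[Wat69]{Wat69} W.~C.~Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

\end{thebibliography}

\end{document}
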